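\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zm}{\mathbb{Z}_{\le 0}}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\left(\left.\genfrac{}{}{0pt}{}{#3}{#4}\right|#5\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}\Large\bf
Multiple Wilson polynomials and the zeros\\ of a rational function
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of the theorem of Beckermann, Coussement and Van Assche
that $m$ Wilson weights with complex parameters form a perfect system, and that
the multiple Wilson polynomials are an integral transform of Jacobi-Pi\~neiro
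polynomials. Wilson's beta integral turns all the orthogonality conditions into
zeros of one rational function. Counting these zeros proves perfectness, and
integration by parts shows that the Rodrigues formula produces exactly these
zeros. No determinants and no properties of the scalar Jacobi or Wilson
polynomials are needed.
\end{abstract}

\section{Introduction}

Let $\mu_1,\ldots,\mu_m$ be complex measures with finite moments, and let
$\vec n=(n_1,\ldots,n_m)$ be a vector of nonnegative integers. Throughout we
write $N=n_1+\cdots+n_m$ and $\vec n!=n_1!\cdots n_m!$. A nonzero polynomial $p$
of degree at most $N$ is a (formal) \emph{multiple orthogonal polynomial of type
II} for $\vec n$ if
\begin{equation}\label{system}
\int p(x)\,x^\ell\,d\mu_j(x)=0,\qquad 0\le \ell<n_j,\quad 1\le j\le m.
\end{equation}
There is always such a polynomial, since these are $N$ linear conditions on
$N+1$ coefficients. The multi-index $\vec n$ is \emph{normal} if each such
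polynomial has degree exactly $N$, in which case $p$ is unique up to a constant
factor. The system is \emph{perfect} if all multi-indices are normal. For the
standard positive examples, the Angelesco and AT systems, perfectness comes from
counting sign changes \cite{NS}. That argument is not available for complex
weights.

Beckermann, Coussement and Van Assche \cite{BCV} studied the $m$ weights
$w(t;a,b_j,c,d)$, where
\begin{equation}\label{weight}
w(t;a,b,c,d)=\frac{1}{\Gamma(2t)\Gamma(-2t)}
\prod_{e=a,b,c,d}\Gamma(e-t)\Gamma(e+t)
\end{equation}
is the Wilson weight with complex parameters. Their main result
\cite[Theorem 3.3]{BCV} has two parts: the system is perfect, and its type II
polynomials are obtained by integrating Jacobi-Pi\~neiro polynomials against the
kernel
\begin{equation}\label{kernel}
K(u,t)=\frac{u^{-t}}{\Gamma(a-t)\Gamma(a+t)\Gamma(c+d)}\;
\hyp{2}{1}{c-t,\,d-t}{c+d}{1-u},
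\end{equation}
denoted there by $K(u,t;a,0,c,d)$. The case $m=1$ of the transform is due to
Koornwinder \cite[(3.3)]{Koorn}. The proof in \cite{BCV} first constructs complex
Jacobi measures on a Riemann surface and shows that they form a perfect system by
evaluating a moment determinant. It then expands a Jacobi-Pi\~neiro polynomial in
$m$ Jacobi bases, maps each expansion to a Wilson basis, and continues the result
meromorphically in the parameters. Wilson's orthogonality relations and two
general criteria for perfectness complete the argument.

The proof given here replaces these steps by a count of zeros. To a polynomial
$P$ we attach a polynomial $TP$ of the same degree and a rational function $R_P$,
neither of which involves the $b_j$. We show that
\begin{equation}\label{key}
TP\ \text{satisfies (\ref{system})}\quad\Longleftrightarrow\quad
R_P(a+b_j+\ell)=0\ \text{ for } 0\le\ell<n_j,\ 1\le j\le m.
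\end{equation}
The function $R_P$ has at most $\deg P$ zeros, and perfectness follows at once.
When $P$ is a Jacobi-Pi\~neiro polynomial, the numerator of $R_P$ splits into the
$N$ linear factors required by (\ref{key}).

The ingredients have earlier sources. Neretin \cite[\S 3.2]{Ner} proved the
orthogonality of the scalar Wilson polynomials by reducing their mixed moments to
Jacobi moments. The basis (\ref{T}) and the computation in Lemma~\ref{wilson} are
his. Nuwacu and Van Assche \cite{NVA} used $q$-analogues of this computation and
of the map $T$ to obtain multiple Askey-Wilson polynomials from multiple little
$q$-Jacobi polynomials. Mellin transforms of Jacobi-Pi\~neiro polynomials were
studied by Smet and Van Assche \cite{SVA}. Reading orthogonality conditions as
zeros of a Mellin transform is the method of Branquinho, D\'{\i}az,
Foulqui\'e-Moreno, Ma\~nas and Wolfs \cite[\S 3]{BDFMW}, who treat the Laguerre,
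Jacobi-Pi\~neiro and Hahn families. The point of the present paper is that
Neretin's computation makes this method apply to Wilson weights, and that it then
decides normality for all the complex parameters allowed in \cite{BCV}.

Section~\ref{scalar} concerns a single weight. We introduce $R_P$ in
Subsection~\ref{subjac} and $T$ in Subsection~\ref{subwil}, and in
Subsection~\ref{subker} we write $T$ as an integral. In Subsection~\ref{subjp} we
compute $R_P$ for the Jacobi-Pi\~neiro polynomials. The theorem is stated and
proved in Subsection~\ref{submain}. The only results quoted in the proof are the
beta integrals of Euler and Wilson, Gauss's summation formula and Stirling's
formula.

\section{Jacobi and Wilson weights}\label{scalar}

We write $\Zm=\{0,-1,-2,\ldots\}$ and $(z)_k=z(z+1)\cdots(z+k-1)$, with
$(z)_0=1$.

\subsection{Formal Jacobi moments}\label{subjac}

Fix $s\in\C$. For a polynomial $P(u)=\sum_k\lambda_ku^k$ we define the rational
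function
\begin{equation}\label{R}
R_P(z)=\sum_k\lambda_k\,\frac{(z)_k}{(z+s)_k}.
\end{equation}
It is finite whenever $z+s\notin\Zm$. For $\Re z>0$ and $\Re s>0$, Euler's
integral
\[
B(z,s)=\int_0^1u^{z-1}(1-u)^{s-1}\,du=\frac{\Gamma(z)\Gamma(s)}{\Gamma(z+s)}
\]
shows that $R_P$ is a normalized Mellin transform:
\begin{equation}\label{mellin}
\int_0^1P(u)\,u^{z-1}(1-u)^{s-1}\,du=B(z,s)\,R_P(z).
\end{equation}

\begin{lemma}\label{zeros}
Let $s\notin\Zm$, and let $P\ne0$ have degree $k$. Then $R_P$ vanishes at no more
than $k$ points $z$ with $z+s\notin\Zm$.
\end{lemma}

\begin{proof}
The function
\[
(z+s)_k\,R_P(z)=\sum_{r=0}^k\lambda_r\,(z)_r\,(z+s+r)_{k-r}
\]
is a polynomial of degree at most $k$. It is not the zero polynomial: at
$z=1-s-k$ the terms with $r<k$ vanish, and the remaining term is
$(-1)^k\lambda_k(s)_k\neq0$.
\end{proof}

\subsection{Formal Wilson moments}\label{subwil}

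We call $(a,b,c,d)\in\C^4$ \emph{admissible} if
\begin{equation}\label{admissible}
2a,\,2b,\,2c,\,2d,\ a+b,\,a+c,\,a+d,\,b+c,\,b+d,\,c+d,\ a+b+c+d\notin\Zm .
\end{equation}
In that case there is a contour $\mathcal C$ from $-i\infty$ to $i\infty$,
following the imaginary axis outside a bounded set, which has the points
$a+k,b+k,c+k,d+k$ $(k=0,1,2,\ldots)$ on its right and their negatives on its
left. The Wilson measure is defined on polynomials $h$ by
\[
\int h\,d\mu^{(a,b,c,d)}=\int_{\mathcal C}h(t^2)\,w(t;a,b,c,d)\,dt .
\]
The weight decays exponentially along $\mathcal C$, and by Cauchy's theorem the
choice of $\mathcal C$ does not matter. Wilson's beta integral (\cite{Wil}; see
also \cite[\S 3.6]{AAR}) states that, for admissible parameters, the total mass
$M(a,b,c,d)=\int_{\mathcal C}w(t;a,b,c,d)\,dt$ is
\begin{equation}\label{mass}
M(a,b,c,d)=4\pi i\,
\frac{\Gamma(a+b)\Gamma(a+c)\Gamma(a+d)\Gamma(b+c)\Gamma(b+d)\Gamma(c+d)}
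{\Gamma(a+b+c+d)} .
\end{equation}
This number is finite and nonzero. Adding nonnegative integers to the parameters
preserves admissibility, and the same contour can still be used.

From now on $s=c+d$. We define a linear map $T$ from polynomials in $u$ to
polynomials in $x=t^2$ by
\begin{equation}\label{T}
T:\ u^k\longmapsto\frac{(a-t)_k(a+t)_k}{\Gamma(a+c+k)\Gamma(a+d+k)} .
\end{equation}
Since $(a-t)_k(a+t)_k=\prod_{r=0}^{k-1}\bigl((a+r)^2-x\bigr)$ and
$a+c,a+d\notin\Zm$, the map $T$ is a bijection which preserves degrees. It does
not depend on $b$.

\begin{lemma}\label{wilson}
Let $(a,b,c,d)$ be admissible. For every polynomial $P$ and every integer
$\ell\ge0$,
\[
\int_{\mathcal C}(TP)(t^2)\,(b-t)_\ell(b+t)_\ell\,w(t;a,b,c,d)\,dt
=\frac{M(a,b+\ell,c,d)}{\Gamma(a+c)\Gamma(a+d)}\;R_P(a+b+\ell).
\]
\end{lemma}

\begin{proof}
By linearity we may take $P(u)=u^k$. The Pochhammer symbols are absorbed by the
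gamma functions in (\ref{weight}), so the integral equals
\[
\frac{M(a+k,b+\ell,c,d)}{\Gamma(a+c+k)\Gamma(a+d+k)}
=\frac{M(a,b+\ell,c,d)}{\Gamma(a+c)\Gamma(a+d)}\;
\frac{(a+b+\ell)_k}{(a+b+\ell+s)_k},
\]
where the equality is read off from (\ref{mass}).
\end{proof}

\subsection{The map $T$ as a Jacobi transform}\label{subker}

The next formula underlies Koornwinder's transform \cite{Koorn}. As in
\cite[\S 2.3]{BCV}, we prove it by integrating term by term. A single estimate
justifies this on the whole strip $|\Re t|<\Re a$. We use Gauss's formula
\cite[Theorem 2.2.2]{AAR},
\[
\hyp{2}{1}{\rho,\,\sigma}{\tau}{1}
=\frac{\Gamma(\tau)\Gamma(\tau-\rho-\sigma)}{\Gamma(\tau-\rho)\Gamma(\tau-\sigma)},
\qquad \Re(\tau-\rho-\sigma)>0,\quad \tau\notin\Zm .
\]

\begin{lemma}\label{integral}
If $\Re s>0$ and $|\Re t|<\Re a$, then for every polynomial $P$
\[
(TP)(t^2)=\int_0^1P(u)\,u^{a-1}(1-u)^{s-1}K(u,t)\,du .
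\]
\end{lemma}

\begin{proof}
Take $P(u)=u^k$ and put $A=a+k$. The hypergeometric function in (\ref{kernel}) is
$\sum_rf_r(1-u)^r$ with $f_r=(c-t)_r(d-t)_r/\bigl((s)_r\,r!\bigr)$. By Stirling's
formula,
\[
|f_r|\int_0^1\bigl|u^{A-t-1}(1-u)^{s+r-1}\bigr|\,du
=O\bigl(r^{-1-2\Re t}\bigr)\,O\bigl(r^{-\Re(A-t)}\bigr)
=O\bigl(r^{-1-\Re(A+t)}\bigr).
\]
This is summable, so we may integrate term by term. Gauss's formula gives
\begin{align*}
\sum_{r=0}^\infty f_r\,B(A-t,s+r)
&=B(A-t,s)\;\hyp{2}{1}{c-t,\,d-t}{A-t+s}{1}\\
&=\frac{\Gamma(A-t)\Gamma(A+t)\Gamma(s)}{\Gamma(A+c)\Gamma(A+d)} .
\end{align*}
Dividing by $\Gamma(a-t)\Gamma(a+t)\Gamma(s)$, we obtain the right-hand side of
(\ref{T}).
\end{proof}

\section{From Jacobi-Pi\~neiro to multiple Wilson}

\subsection{Jacobi-Pi\~neiro moments}\label{subjp}

For $\vec\alpha\in\C^m$ and $\beta\in\C$, the Jacobi-Pi\~neiro polynomial is
given for $0<u<1$ by the Rodrigues formula \cite[(3.1)]{BCV}
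\begin{equation}\label{rodrigues}
P_{\vec n}^{(\vec\alpha,\beta)}(u)=\frac{(1-u)^{-\beta}}{\vec n!}
\prod_{j=1}^m\left(u^{-\alpha_j}\frac{d^{n_j}}{du^{n_j}}\,u^{n_j+\alpha_j}\right)
(1-u)^{N+\beta}.
\end{equation}
We use nothing about it except this definition.

\begin{lemma}\label{pineiro}
For all $\vec\alpha$ and $s$, the function $P=P_{\vec n}^{(\vec\alpha,s-1)}$ is a
polynomial of degree at most $N$, and
\begin{equation}\label{factored}
R_P(z)=\frac{(s)_N}{\vec n!\,(z+s)_N}\prod_{j=1}^m(\alpha_j+1-z)_{n_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=u\,d/du$. The $j$th operator in (\ref{rodrigues}) multiplies $u^k$ by
$(k+\alpha_j+1)_{n_j}$, so on power series it acts as
$(\theta+\alpha_j+1)_{n_j}$. Hence
\[
\vec n!\,(1-u)^{s-1}P(u)=Q(\theta)f(u),
\]
where $Q(y)=\prod_j(y+\alpha_j+1)_{n_j}$ has degree $N$ and
$f(u)=(1-u)^{s+N-1}$. By induction on $r$,
\[
\theta^rf=(1-u)^{s+N-1-r}q_r,
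\]
where $q_r$ is a polynomial in $u$ and $s$, of degree at most $r$ in $u$.
Therefore $P$ is a polynomial in $u$ and $s$, of degree at most $N$ in $u$.

Now let $\Re z>0$ and $\Re s>0$. For $r<N$ the function $u^z\theta^rf$ vanishes at
$u=0$ and $u=1$, so integration by parts gives
\[
\int_0^1u^{z-1}\theta^{r+1}f\,du=-z\int_0^1u^{z-1}\theta^rf\,du .
\]
Together with (\ref{mellin}), this yields
\[
\vec n!\,B(z,s)R_P(z)=\int_0^1u^{z-1}Q(\theta)f\,du=Q(-z)\,B(z,s+N),
\]
which is (\ref{factored}). After multiplication by $(z+s)_N$, both sides of
(\ref{factored}) are polynomials in $z$ and $s$, so the identity holds without
restriction.
\end{proof}

\subsection{Perfectness and the transform}\label{submain}

The hypotheses below are those of \cite[Theorem 3.3]{BCV}, and parts (i) and
(iii) are its conclusions. Part (iii) also covers the line $\Re t=0$, which is
excluded there.

\begin{theorem}[Beckermann, Coussement and Van Assche]\label{main}
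Let $(a,b_j,c,d)$ be admissible for $j=1,\ldots,m$, and let $b_j-b_k\notin\Z$ for
$j\ne k$. Put $\alpha_j=a+b_j-1$, $\beta=c+d-1$ and
$\kappa_{\vec n}=\vec n!\,\Gamma(a+c+N)\Gamma(a+d+N)$.
\begin{enumerate}
\item[\rm(i)] The measures $\mu_j=\mu^{(a,b_j,c,d)}$, $j=1,\ldots,m$, form a
perfect system.
\item[\rm(ii)] Their multiple orthogonal polynomial of type II for $\vec n$ is, up
to a constant factor,
$p_{\vec n}=\kappa_{\vec n}\,TP_{\vec n}^{(\vec\alpha,\beta)}$.
\item[\rm(iii)] If $\Re a>0$ and $\Re(c+d)>0$, then for $|\Re t|<\Re a$
\[
p_{\vec n}(t^2)=\kappa_{\vec n}\int_0^1P_{\vec n}^{(\vec\alpha,\beta)}(u)\,
u^{a-1}(1-u)^{\beta}K(u,t)\,du .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For each $j$, the products $(b_j-t)_\ell(b_j+t)_\ell$ with $0\le\ell<n_j$ form a
basis of the polynomials in $t^2$ of degree less than $n_j$. The constant in
Lemma~\ref{wilson} is nonzero, so that lemma gives (\ref{key}): the polynomial
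$TP$ satisfies (\ref{system}) if and only if $R_P$ vanishes on
\[
Z=\{\,a+b_j+\ell:\ 0\le\ell<n_j,\ 1\le j\le m\,\}.
\]
The set $Z$ has $N$ elements, because $b_j-b_k\notin\Z$ for $j\neq k$. By
admissibility, $s\notin\Zm$, and $z+s\notin\Zm$ for every $z\in Z$.

(i) A nonzero polynomial satisfying (\ref{system}) is of the form $TP$, where
$P\neq0$ has the same degree. Then $R_P$ vanishes at the $N$ points of $Z$, and
Lemma~\ref{zeros} forces $\deg P\ge N$. Thus $\vec n$ is normal.

(ii) For $P=P_{\vec n}^{(\vec\alpha,\beta)}$, formula (\ref{factored}) shows that
$R_P$ vanishes on $Z$. It also shows that $P\ne0$, since $(s)_N\neq0$. So $TP$ is
a nonzero solution of (\ref{system}) of degree at most $N$.

(iii) Apply Lemma~\ref{integral} to this $P$.
\end{proof}

\begin{remark}
The constant $\kappa_{\vec n}$ is the one used in \cite{BCV}. For $m=1$, applying
(\ref{T}) to the series
\[
P_n^{(\alpha,\beta)}(u)=\frac{(\alpha+1)_n}{n!}\;
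\hyp{2}{1}{-n,\,n+\alpha+\beta+1}{\alpha+1}{u}
\]
gives Wilson's normalization,
\[
p_n(t^2)=(a+b)_n(a+c)_n(a+d)_n\;
\hyp{4}{3}{-n,\,n+a+b+c+d-1,\,a-t,\,a+t}{a+b,\,a+c,\,a+d}{1}.
\]
\end{remark}

\begin{remark}
Each $\mu_j$ is defined with its own contour. If one contour serves for all $j$,
as in \cite{BCV}, the integrals are the same. The hypotheses also allow cases
without a common contour, such as $b_1=-b_2=1/3$, and the proof covers them.
\end{remark}

The following consequence of the proof contains all the orthogonality relations
in one formula.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, for every $b$ such that $(a,b,c,d)$ is
admissible,
\begin{align*}
\int p_{\vec n}\,d\mu^{(a,b,c,d)}
={}&4\pi i\,\Gamma(a+c+N)\Gamma(a+d+N)\Gamma(c+d+N)\\
&\times\frac{\Gamma(a+b)\Gamma(b+c)\Gamma(b+d)}{\Gamma(a+b+c+d+N)}
\prod_{j=1}^m(b_j-b)_{n_j}.
\end{align*}
Moreover, $p_{\vec n}$ is symmetric in $a$, $c$ and $d$.
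\end{corollary}

\begin{proof}
Insert (\ref{factored}) and (\ref{mass}) in Lemma~\ref{wilson} with $\ell=0$. A
permutation of $a,c,d$ leaves the measures unchanged, so by normality it
multiplies $p_{\vec n}$ by a constant. This constant is $1$, since the right-hand
side above is symmetric in $a,c,d$ and is nonzero for generic $b$.
\end{proof}

\section{Conclusion}

Perfectness of the Wilson system needs only Lemmas~\ref{zeros} and \ref{wilson}.
Lemma~\ref{pineiro} identifies the polynomials, and Lemma~\ref{integral} writes
them as integrals.

The argument also shows the exact role of the condition on the $b_j$. Suppose only
that each $(a,b_j,c,d)$ is admissible, so that (\ref{key}) holds. If the $N$
numbers $b_j+\ell$ $(0\le\ell<n_j)$ are distinct, the proof of (i) shows that
$\vec n$ is normal. If two of them coincide, then (\ref{key}) imposes at most
$N-1$ linear conditions, so there is a nonzero solution of degree less than $N$
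and $\vec n$ is not normal. Hence the condition $b_j-b_k\notin\Z$ for $j\ne k$ is
necessary for perfectness as well as sufficient.

\end{document}
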